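# Exponential Space Completeness for Persistent Petri Nets

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Petri net is persistent if no transition can ever disable another one. Persistence has been known to be decidable since 1980, but its complexity, like that of analysing persistent nets, has remained open, with no primitive recursive upper bound. We use a commutation principle, like that of stubborn set reductions, to permute every run of a persistent net into a prefix followed by loops, each of at most doubly exponential length. We then show that persistent nets can test doubly exponential counters for zero. As a result, deciding persistence and deciding weak persistence are EXPSPACE-complete. So are reachability, coverability, boundedness, deadlock-freedom, inclusion and equivalence for both classes of nets. The lower bound refutes a conjecture of Howell, Jančar and Rosier from 1991.

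## 1. Introduction

The analysis of general Petri nets is very expensive. Reachability is Ackermann-complete [LS19, CO21, Ler21], and equality of reachability sets is undecidable [Hac76]. One of the oldest restrictions of the model is *persistence* [KM69, Kel75, LR78]: an enabled transition stays enabled until it fires. Persistent nets describe systems that are concurrent but need no arbitration. It has been open how hard it is to recognise these nets and how hard it is to analyse them.

Our main contribution is to settle both questions. We prove that persistence is EXPSPACE-complete, as are the standard analysis problems for persistent nets, including reachability and equivalence. The same holds for the larger class of weakly persistent nets.

Our reordering of runs resembles the stubborn set reduction for games of Bønneland et al. [BJL+21]. There, as long as the opponent cannot interfere, an action that occurs later in a run can be commuted to the front, which leaves a shorter run to consider. The conflicts of a net are analogous to the moves of the opponent. Below the depth of the first conflict, any enabled transition that a run has yet to fire can be fired first. We use this freedom to steer the run quickly into a marking where every place is either very full or stays small. The rest of the run then splits into short loops. Removing most of the loops gives short witnesses, in particular a short run to the first conflict itself.

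For the lower bound we design a zero test that involves no choice. Two concurrent processes drain a counter and its complement, while a third counts their steps. The total number of steps is known in advance, so the third process can stop the other two without disabling anything.

*Related Work.* Landweber and Robertson proved that persistent nets have semilinear reachability sets [LR78]. Grabowski, Mayr and Müller made this effective and showed that persistence is decidable [Gra80, May81, Mül81]. Yamasaki extended the theory to weakly persistent nets [Yam81]. The survey of Esparza and Nielsen lists as open whether persistence is primitive recursive [EN94]. The best upper bound we know of is Ackermannian and comes from a reduction to general reachability [JLL77, LS19].

The best lower bounds we know of are PSPACE-hardness results. Persistence is PSPACE-complete for 1-safe nets [CEP95]. Howell, Jančar and Rosier proved PSPACE-completeness of boundedness, reachability, inclusion and equivalence for single-path nets, a subclass of persistent nets [HJR91]. They conjectured that the Karp–Miller tree of every persistent net can be searched in polynomial space. We disprove this conjecture unconditionally.

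Several of our tools come from earlier work. Stubborn sets are due to Valmari [Val91], and Hiraishi used weak persistence for state space reduction [Hir94]. Lemmas 2.5 and 2.6 are depth-bounded versions of classical facts [Kel75, LR78, Yam81], and moving cycles forward in a persistent system is a known technique [BD09]. Lemma 3.2 is a simplified form of a threshold argument of Leroux [Ler22], who builds on Rackoff [Rac78] and also combines that argument with Pottier's bound [Pot91]. Our lower bound uses Lipton's repeated squaring [Lip76], in the style of [Esp98]. Lipton's zero test guesses its answer and is therefore not persistent, so we replace it. Zero tests are also possible if the firing rule is changed to forbid non-persistent steps [BMO13]. We keep the usual firing rule.

## 2. Preliminaries

Vectors are compared componentwise, and $\|\cdot\|$ is the maximum norm.

**Definition 2.1 (Petri Net).** A *Petri net* is a tuple $N=(P,T,F,M_0)$ where

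- $P$ and $T$ are disjoint finite sets of places and transitions,
- $F:(P\times T)\cup(T\times P)\to\mathbb N$ gives the arc weights, and
- $M_0\in\mathbb N^P$ is the initial marking.

We write $d=|P|$ and $m=|T|$, and $f$ for the maximum of $1$ and all weights. By adding isolated places we may assume $d\ge2$. Numbers in the input are written in binary.

A transition $t$ is *enabled* in a marking $M\in\mathbb N^P$ if $M(p)\ge F(p,t)$ for all $p$. Firing it yields $M+\Delta(t)$, where $\Delta(t)(p)=F(t,p)-F(p,t)$. Firing and the *effect* $\Delta$ extend to sequences as usual. A marking is *dead* if it enables no transition. We sometimes write markings as sums of places and transitions as rules, such as $p+q\to r$.

A *run* is a finite sequence $w$ that is firable in $M_0$. It leads to $M_w=M_0+\Delta(w)$, and $R(N)$ is the set of all such markings. Let $\#w(t)$ be the number of occurrences of $t$ in $w$. We write $u\sqsubseteq w$ if $\#u\le\#w$, and $u\equiv w$ if $\#u=\#w$.

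A *loop at $M$* is a sequence $z$ that is firable in $M$ and has $\Delta(z)\ge0$. We use two elementary facts throughout.

- A sequence firable in $M$ is firable in every $M'\ge M$. Hence any concatenation of loops at $M$ is a loop at $M$.
- Firability can be checked separately for each place, and a place with at least $f|v|$ tokens cannot block the sequence $v$.

The *analysis problems* are the following six. *Reachability* and *coverability* ask, for a given $M$, whether $R(N)$ contains $M$, respectively some $M'\ge M$. *Boundedness* asks whether $R(N)$ is finite, and *deadlock-freedom* whether it has no dead marking. *Inclusion* and *equivalence* ask, for two nets with the same places, whether $R(N_1)\subseteq R(N_2)$, respectively $R(N_1)=R(N_2)$.

**Definition 2.2 (Persistence).** A marking is a *conflict* if it enables two distinct transitions $t,t'$ such that $tt'$ is not firable in it. A net is *persistent* if no run leads to a conflict.

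**Definition 2.3 (Commutation Condition).** For $L\in\mathbb N$, consider the following condition on $N$.

- **W**($L$): For all $u,v\in T^*$ and $t\in T$ with $|uvt|\le L$, if $ut$ and $uvt$ are runs, then $utv'$ is a run for some $v'\equiv v$.

The net is *weakly persistent* [Yam81] if it satisfies **W**($L$) for all $L$.

This resembles Condition **W** of [BJL+21] for stubborn sets consisting of one enabled transition. We impose it only up to depth $L$, and we allow the overtaken sequence to be permuted.

**Example 2.4.** Start with one token in $p$ and consider
$$t_1: p\to q,\qquad t_2: q\to p+r,\qquad t_3: p\to q'.$$
With only $t_1$ and $t_2$, the net is persistent and $t_1t_2$ is a loop. With only $t_1$ and $t_3$, it is weakly persistent but not persistent. With all three transitions it violates **W**(3), since $t_3$ and $t_1t_2t_3$ are runs but nothing is enabled after $t_3$.

**Lemma 2.5.** *If no run of length less than $L$ leads to a conflict, then **W**($L$) holds. In particular, persistent nets are weakly persistent.*

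*Proof.* Let $ut$ and $uvt$ be runs with $|uvt|\le L$. We use induction on $|v|$. If $v$ is empty or starts with $t$, then $uvt$ already has the required form. Otherwise $v=t'v_1$ with $t'\ne t$. As $M_u$ is not a conflict, both $ut't$ and $utt'$ are runs. The induction hypothesis for the prefix $ut'$ gives a run $ut'tv_1'$ with $v_1'\equiv v_1$. Hence $utt'v_1'$ is a run. ∎

**Lemma 2.6 (Completion).** *Assume **W**($L$). If $u\sqsubseteq w$ are runs and $|w|\le L$, then there is a run $uv\equiv w$.*

*Proof.* We use induction on $|u|$. For empty $u$ take $v=w$. Let $u=u't$, and let $u'v'\equiv w$ be a run given by the induction hypothesis. Since $u\sqsubseteq w$, we can write $v'=v_1tv_2$. By **W**($L$) there is a run $u'tv_1'$ with $v_1'\equiv v_1$. It leads to the same marking as $u'v_1t$, so we can take $v=v_1'v_2$. ∎

We also need two lemmas about sums of vectors.

**Lemma 2.7 (Selection).** *Let $M=B+e_1+\dots+e_s$ with all terms in $\mathbb N^P$, and let $\theta\in\mathbb N$. There is a set $I$ of at most $d\theta$ indices such that $M'=B+\sum_{i\in I}e_i$ satisfies $M'\le M$ and, for every place $p$, either $M'(p)=M(p)$ or $M'(p)\ge\theta$.*

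*Proof.* For each $p$, select $\theta$ indices $i$ with $e_i(p)>0$, or all of them if there are fewer. ∎

Pottier's bound [Pot91] concerns a system of $r$ homogeneous linear equations with integer coefficients. If the absolute values of the coefficients in each equation sum to at most $\alpha$, then the entries of each minimal nonzero solution over $\mathbb N$ sum to at most $(1+\alpha)^r$.

**Lemma 2.8 (Grouping).** *Let $e_1,\dots,e_l,b\in\mathbb Z^r$ and $a\ge1$ satisfy $\|e_j\|\le a$ for all $j$ and $\sum_j e_j\ge b$. The indices can be partitioned into possibly empty sets $I_0,I_1,\dots,I_s$ such that*

1. *$\sum_{j\in I_0}e_j\ge b$ and $|I_0|\le(3a+\|b\|)^{2r^2}$, and*
2. *$\sum_{j\in I_i}e_j\ge0$ and $|I_i|\le(3a)^{2r^2}$ for all $i\ge1$.*

*Proof.* Let $g_1,\dots,g_k$ be the distinct vectors among the $e_j$, so $k\le(3a)^r$. Consider the system
$$x_1g_1+\dots+x_kg_k-y-\xi b=0$$
in the unknowns $x\in\mathbb N^k$, $y\in\mathbb N^r$ and $\xi\in\mathbb N$. It has a solution where $\xi=1$ and $x_i$ is the multiplicity of $g_i$. Write this solution as a sum of minimal nonzero solutions, and partition the indices according to their $x$-parts.

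Exactly one summand has $\xi=1$. It gives $I_0$, of size at most $(2+ka+\|b\|)^r$. The other summands are minimal solutions of the system without $\xi$, so they give sets of size at most $(2+ka)^r$. The stated bounds follow from $2+ka\le(3a)^{r+1}$ and $r(r+1)\le2r^2$. ∎

It will be essential that the bound in (2) does not depend on $b$.

## 3. Normal Form of Runs

We now show how the commutation condition turns a run into a short prefix followed by short loops. Fix a net $N$ and put
$$H=(3f)^{(6d^3)^{d+1}},\qquad X=\|M_0\|+f(m+2)H,\qquad K=X^{6d^2}.$$
These numbers are at most doubly exponential in the size of $N$.

Let $M$ be a marking, $J\subseteq P$ and $S\subseteq T$. Delete from $N$ the places in $J$ and the transitions outside $S$. We denote by $G(M,J,S)$ the reachability graph of the resulting net, with the restriction of $M$ to $P\setminus J$ as its initial node. Its edges are labelled by transitions.

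**Definition 3.1 (Saturated Marking).** A marking $M$ is *saturated for $S$* if there are $J\subseteq P$ and an integer $h\ge3f$ with $h^{6d^3}\le H$ such that the following hold.

- **S1**: $M(p)\ge h^{6d^3}$ for all $p\in J$.
- **S2**: Every node of $G(M,J,S)$ has fewer than $h$ tokens in each place of $P\setminus J$.

Condition **S2** implies that the graph has at most $h^d$ nodes. Condition **S1** lets us ignore the deleted places for a long time. Since $2fh^{5d^3}\le h^{6d^3}$, it has the following consequence.

$(*)$ Every path of length at most $2h^{5d^3}$ from the initial node of $G(M,J,S)$ is firable in $M$.

The next two lemmas hold for arbitrary nets.

**Lemma 3.2.** *For every marking $M$ and every $S\subseteq T$, some $\sigma\in S^*$ with $|\sigma|\le H$ is firable in $M$ and leads to a marking saturated for $S$.*

*Proof.* Let $h_j=(3f)^{(6d^3)^{d-j}}$ for $0\le j\le d$. Then $h_d=3f$, $h_j=h_{j+1}^{6d^3}$ and $h_0^{6d^3}=H$. We maintain a current marking and a set $J$ that satisfy **S1** with $h=h_{|J|}$. We start with $M$ and $J=\emptyset$, and we stop when **S2** holds.

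Suppose that **S2** fails. Take a shortest path in the current graph to a node with at least $h$ tokens in some place $p\notin J$. The nodes before the last one are distinct and have all entries below $h$, so the path has length at most $h^d$. By $(*)$ we can fire it. Afterwards $p$ has at least $h$ tokens, and each place of $J$ has at least $h^{6d^3}-fh^d\ge h$ tokens. Since $h=h_{|J|+1}^{6d^3}$, the invariant holds for $J\cup\{p\}$.

There are at most $d$ such rounds, and their total length is at most $dh_0^d\le H$. ∎

Saturation can also be achieved using only the transition occurrences of a given run.

**Lemma 3.3.** *For every run $w$ there are a run $u\sqsubseteq w$ with $|u|\le mH$ and a set $S\supseteq\{t\mid\#u(t)<\#w(t)\}$ such that $M_u$ is saturated for $S$.*

*Proof.* Start with the empty run $u$. In each round, let $S=\{t\mid\#u(t)<\#w(t)\}$ and let $\sigma$ be given by Lemma 3.2 for $M_u$ and $S$. If $u\sigma\sqsubseteq w$, return $u\sigma$ and $S$.

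Otherwise, append to $u$ the longest prefix of $\sigma$ that preserves $u\sqsubseteq w$. The next transition of $\sigma$ belongs to $S$ and now occurs equally often in $u$ and $w$. Thus $S$ is strictly smaller in the next round.

At most $m$ rounds have $S\ne\emptyset$, and each appends at most $H$ transitions. A round with $S=\emptyset$ appends nothing and returns. ∎

We are ready for the structural result on which our decision procedures rest.

**Theorem 3.4 (Normal Form).** *Assume **W**($L$), and let $w$ be a run with $|w|\le L$. Then $w\equiv u z_1\cdots z_s$, where $u$ is a run, each $z_i$ is a loop at $M_u$, and each of $u,z_1,\dots,z_s$ has length at most $K$.*

*Proof.* If $|w|\le K$, take $u=w$. We may therefore assume $L>K\ge(m+1)H$.

*Step 1: Splitting into cycles.* Let $u_0$ and $S$ be given by Lemma 3.3, and let $J$ and $h$ witness saturation. Let $q_0$ be the initial node of $G=G(M_{u_0},J,S)$. By Lemma 2.6 there is a run $u_0w'\equiv w$. We have $w'\in S^*$, so $w'$ labels a path in $G$ from $q_0$ to some node $q_1$. Removing simple cycles from this path one at a time gives
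$$w'\equiv\rho\,c_1\cdots c_l.$$
Here $\rho$ labels a simple path from $q_0$ to $q_1$, and each $c_j$ labels a simple cycle at a node visited by $w'$. Each of these sequences has length at most $h^d$. By $(*)$, $u_0\rho$ is a run.

*Step 2: Moving the cycles to one node.* Let $c_j$ be a cycle at $q$. Take shortest paths $\alpha$ from $q_0$ to $q$ and $\beta$ from $q$ to $q_1$. Since $|\alpha c_j\beta|\le3h^d$, both $u_0\alpha\beta$ and $u_0\alpha c_j\beta$ are runs by $(*)$. Their lengths are at most $(m+1)H<L$. Lemma 2.6 therefore gives a run $u_0\alpha\beta c_j'$ with $c_j'\equiv c_j$.

The sequence $c_j'$ belongs to $S^*$ and has zero effect outside $J$, so it labels a closed path at $q_1$. Replacing each $c_j$ by $c_j'$, we may assume that all $c_j$ label closed paths at $q_1$.

*Step 3: Grouping the cycles into loops.* Let $B=M_{u_0\rho}$. Then $\sum_j\Delta(c_j)=M_w-B\ge-B$. Apply Lemma 2.8 to the vectors $\Delta(c_j)$ with $r=d$, $a=fh^d$ and $b=-B$. We have $3a\le h^{d+1}\le H$ and $\|B\|\le\|M_0\|+f(m+1)H$, hence $3a+\|b\|\le X$.

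For $i\ge1$, let $y_i$ be the concatenation of the $c_j$ with $j\in I_i$. It labels a closed path at $q_1$, it has nonnegative effect, and
$$|y_i|\le h^d\cdot h^{2d^2(d+1)}\le h^{5d^3}.$$
By $(*)$, the sequence $\rho y_i$ is firable in $M_{u_0}$. Thus each $y_i$ is a loop at $B$.

It follows that $u_0\rho y_1\cdots y_s\sqsubseteq w$ is a run. Lemma 2.6 completes it to a run $u_0\rho y_1\cdots y_s v\equiv w$. The sequence $v$ consists of the transitions of the cycles indexed by $I_0$, so
$$|v|\le h^dX^{2d^2}\le X^{2d^2+1}.$$

*Step 4: Moving most loops to the end.* Apply Lemma 2.7 to $B+\sum_i\Delta(y_i)$ with $\theta=f|v|$, and let $y$ be the concatenation of the selected loops. After $u_0\rho y$, each place either has the same number of tokens as after $u_0\rho y_1\cdots y_s$, or has at least $f|v|$ tokens. Hence $u=u_0\rho yv$ is a run. Since $|y|\le df|v|H\le X^2|v|$, we get
$$|u|\le X+X^{2d^2+3}+X^{2d^2+1}\le K.$$

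Let $y_i$ be a loop that was not selected. Then $u_0\rho y_iyv$ is a run, because $y_i$ is a loop at $B$, and its length is at most $|w|\le L$. Applying Lemma 2.6 to $u$ and this run gives a run $uz_i$ with $z_i\equiv y_i$. So $z_i$ is a loop at $M_u$ of length at most $H\le K$. The run $u$ followed by all these $z_i$ is a permutation of $w$. ∎

Loops can be omitted or repeated freely, which gives the following description of the reachability set.

**Corollary 3.5.** *Let $N$ be weakly persistent. Then $R(N)$ consists exactly of the markings $B+e_1+\dots+e_s$, where $B$ is reached by a run of length at most $K$ and each $e_i$ is the effect of a loop at $B$ of length at most $K$. Thus $R(N)$ is semilinear, with bases and periods of norm at most $\|M_0\|+fK$.*

## 4. Decision Procedures

We use the normal form to bound the witnesses for our problems. For the two recognition problems it matters that Theorem 3.4 needs commutation only up to the length of the given run.

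**Lemma 4.1 (Short Conflicts).** *If $N$ is not persistent, then some run of length at most $(df+1)K$ leads to a conflict.*

*Proof.* Let $w$ be a shortest run to a conflict, and let $t\ne t'$ be enabled in $M_w$ with $tt'$ not firable. By Lemma 2.5, **W**($|w|$) holds, so Theorem 3.4 gives $w\equiv uz_1\cdots z_s$.

Keep only the loops selected by Lemma 2.7 with $\theta=f$. This gives a run of length at most $(df+1)K$ to a marking $M'\le M_w$ that still enables $t$ and $t'$. Since $M'\le M_w$, the sequence $tt'$ is not firable in $M'$. ∎

An *obstruction* is a pair of runs $w_1\sqsubseteq w_2$ such that the set $D=\{t\mid\#w_1(t)<\#w_2(t)\}$ is nonempty and contains no transition enabled in $M_{w_1}$. Its *length* is $|w_2|$.

**Lemma 4.2 (Short Obstructions).** *A net fails to be weakly persistent iff it has an obstruction of length at most $(5fK)^{2(d+2m)^2+1}$.*

*Proof.* We first note that **W**($L$) holds iff there is no obstruction of length at most $L$. One direction is Lemma 2.6. For the other, let $ut$ and $uvt$ be runs with $|uvt|\le L$. Extend $ut$ one transition at a time, staying below $uvt$ in the order $\sqsubseteq$. If there is no obstruction of length at most $L$, this can only stop at a permutation of $uvt$.

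Now take an obstruction $(w_1,w_2)$ of minimal length $L$, with associated set $D$, and write $w_2=w_3t$. Condition **W**($L-1$) holds, and $w_1$ and $w_3$ have length at most $L-1$. So both have normal forms as in Theorem 3.4.

Any choice of loops to keep in the two normal forms gives runs $w_1'$ and $w_3'$. Consider the following requirements on this choice:

- $M_{w_3'}(p)\ge F(p,t)$ for all $p\in P$,
- $\#(w_3't)(t')-\#w_1'(t')\ge1$ for all $t'\in D$,
- $\#(w_3't)(t')-\#w_1'(t')=0$ for all $t'\notin D$.

Write each equation as two inequalities. The requirements then take the form $\sum_je_j\ge b$ in dimension $r\le d+2m$, with one summand for each loop kept, where $\|e_j\|\le fK$ and $\|b\|\le2fK$. They hold if all loops are kept. By Lemma 2.8(1), they also hold for some choice of at most $(5fK)^{2r^2}$ loops.

For this choice, $w_1'\sqsubseteq w_3't$ are runs whose associated set is again $D$. No transition of $D$ is enabled in $M_{w_1'}$, because $M_{w_1'}\le M_{w_1}$. We have thus found an obstruction of length at most $K+K(5fK)^{2r^2}+1\le(5fK)^{2r^2+1}$. ∎

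**Lemma 4.3 (Short Runs).** *Let $N$ be weakly persistent. Every $M\in R(N)$ is reached by a run of length at most $(d\|M\|+1)K$. If a dead marking is reachable, then one is reached by a run of length at most $K$.*

*Proof.* Take a run $uz_1\cdots z_s$ to $M$ in normal form. The loops selected by Lemma 2.7 with $\theta=\|M\|$ already lead from $M_u$ to $M$. If $M$ is dead, then so is $M_u\le M$. ∎

For inclusion, let $N_1$ and $N_2$ be weakly persistent nets with the same places. Let $A$ be the larger of their two values of $\|M_0\|+fK$, and put
$$\nu=(4A)^{8d^2}+1,\qquad\Gamma=A+2\nu A(A+1)^d.$$

**Lemma 4.4 (Small Counterexamples).** *If every marking in $R(N_1)$ of norm at most $\Gamma$ belongs to $R(N_2)$, then $R(N_1)\subseteq R(N_2)$.*

*Proof.* Let $M\in R(N_1)$. By Corollary 3.5,
$$M=B+n_1\pi_1+\dots+n_l\pi_l,$$
where $B\in R(N_1)$, the $\pi_i$ are distinct effects of loops of $N_1$ at $B$, and $\|B\|,\|\pi_i\|\le A$. In particular $l\le(A+1)^d$.

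We claim that for every $i$ there is an integer $k_i$ with $1\le k_i\le\nu$ such that $N_2$ has a loop at $B+\nu\pi_i$ with effect $k_i\pi_i$.

The marking $B+\nu\pi_i$ belongs to $R(N_1)$ and has norm at most $\Gamma$, so it belongs to $R(N_2)$. Corollary 3.5 for $N_2$ gives
$$B+\nu\pi_i=B'+e_1+\dots+e_s,$$
where the $e_j$ are effects of loops of $N_2$ at $B'$, and $\|B'\|,\|e_j\|\le A$. Form a list in $\mathbb Z^{2d}$ from $\nu$ copies of $(\pi_i,-\pi_i)$ and the vectors $(-e_j,e_j)$. Its sum is $b=(B'-B,\,B-B')$, and $\|b\|\le A$.

Apply Lemma 2.8 to this list. We get $|I_0|\le(4A)^{8d^2}<\nu$, so some other group contains $k_i\ge1$ of the $\nu$ copies. The sum of that group is nonnegative and has the form $(e,-e)$, so it is zero. Hence $k_i\pi_i$ is a sum of some of the $e_j$. The concatenation of the corresponding loops is a loop at $B'\le B+\nu\pi_i$. This proves the claim.

If $n_i<\nu$, let $n_i'=n_i$. Otherwise, let $n_i'$ be the least integer that is at least $\nu$ and congruent to $n_i$ modulo $k_i$. In both cases $n_i'\le n_i$ and $n_i'<2\nu$. The marking $M'=B+\sum_in_i'\pi_i$ belongs to $R(N_1)$ and has norm at most $\Gamma$, so it belongs to $R(N_2)$.

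Whenever $n_i'<n_i$, we have $M'\ge B+\nu\pi_i$, so the loop from the claim is also a loop at $M'$. Firing it $(n_i-n_i')/k_i$ times, for each such $i$, leads from $M'$ to $M$ in $N_2$. ∎

**Theorem 4.5 (Upper Bounds).** *Persistence and weak persistence are decidable in exponential space, and so are the analysis problems for weakly persistent nets.*

*Proof.* A nondeterministic algorithm can guess a run of doubly exponential length one transition at a time. It stores only the current marking and the number of occurrences of each transition, which takes exponential space. By Lemmas 4.1–4.3, this suffices to find a conflict, an obstruction, a given marking or a dead marking. By Savitch's theorem, the corresponding problems and their complements are in EXPSPACE.

For inclusion, enumerate all markings of norm at most $\Gamma$ and test each for reachability in both nets. This is correct by Lemma 4.4. As $\Gamma$ is doubly exponential, so are the run lengths in Lemma 4.3, and exponential space suffices. Equivalence amounts to two inclusions. Coverability and boundedness are in EXPSPACE for all nets [Rac78]. ∎

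## 5. Persistent Counter Programs

For the matching lower bounds we simulate counter machines by nets with a property stronger than persistence. A marking has a *clash* if it enables two distinct transitions with a common input place. A net in which no reachable marking has a clash is persistent.

Fix $n$, and let $\kappa_i=2^{2^i}$ for the *levels* $0\le i\le n$. Thus $\kappa_0=2$ and $\kappa_{i+1}=\kappa_i^2$. Each level $i<n$ has two counters $y_i$ and $z_i$. Level $n$ has the counters of the simulated machine.

A counter $x$ of level $i$ consists of four places $x,\bar x,x',\bar x'$. It *holds* the value $k$ if these places have $k$, $\kappa_i-k$, $0$ and $0$ tokens, respectively. Level $i$ also has an acknowledgement place $a_i$. These are the *data places*, and a marking of them is a *store*. All other places are *control places*.

Programs are built from the following commands. Each command has an entry location $\ell$ and one or two exit locations $\ell',\ell''$ different from $\ell$. Locations are control places.

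| Command | Transitions |
|---|---|
| skip | $\ell\to\ell'$ |
| inc $p$ | $\ell\to\ell'+p$ |
| dec $p$ | $\ell+p\to\ell'$ |
| call $\mathrm{Wait}_i$ | $\ell\to\mathit{in}_i+r_\ell$ and $\mathit{out}_i+r_\ell\to\ell'$ |
| start $\mu$ | $\ell\to\ell'+\mathit{fresh}_\mu$ |
| stop $\mu$ | $\ell+\mathit{fresh}_\mu\to\ell'$ and $\ell+\mathit{used}_\mu\to\ell''$ |

Here $\mathrm{Wait}_i$ is a procedure with entry $\mathit{in}_i$ and exit $\mathit{out}_i$, defined below, and $r_\ell$ records the return address. A *mover* $\mu$ of level $i$ from $p$ to $q$ has three control places and the transitions
$$\mathit{fresh}_\mu+p\to\mathit{busy}_\mu,\qquad\mathit{used}_\mu+p\to\mathit{busy}_\mu,\qquad\mathit{busy}_\mu\to\mathit{used}_\mu+q+a_i.$$
Once started, it moves tokens from $p$ to $q$ and acknowledges each of them in $a_i$. It also remembers whether it has moved any token.

A *block* is a program fragment with one entry and one or two exits. We use four kinds.

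*Transfer.* Let $p_1,p_2,q_1,q_2$ be the four places of a counter of level $i$, in some order, and let $\mu_j$ be a new mover of level $i$ from $p_j$ to $q_j$. The block $\mathrm{transfer}(p_1\to q_1,\ p_2\to q_2)$ is

> start $\mu_1$; start $\mu_2$; call $\mathrm{Wait}_i$; stop $\mu_1$; stop $\mu_2$.

Both exits of stop $\mu_1$ lead to stop $\mu_2$. The block takes the exit *zero* if its last command consumes $\mathit{fresh}_{\mu_2}$, and the exit *nonzero* otherwise.

*Test.* The block test $x$ is

> $\mathrm{transfer}(\bar x\to\bar x',\ x\to x')$; $\mathrm{transfer}(\bar x'\to\bar x,\ x'\to x)$.

Both exits of the first transfer lead to the second, whose exits are those of the test. The block test $\bar x$ is obtained by exchanging barred and unbarred places.

*Iteration.* The block "for $x$ do $c$" is

> do { dec $\bar x$; inc $x$; $c$ } until test $\bar x$ exits by *zero*;
>
> do { dec $x$; inc $\bar x$ } until test $x$ exits by *zero*.

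*Repetition.* The block $\mathrm{repeat}_0(c)$ is "$c;c$", and $\mathrm{repeat}_{i+1}(c)$ is "for $y_i$ do (for $z_i$ do $c$)".

Finally, we define $\mathrm{Wait}_i=\mathrm{repeat}_i(\text{dec }a_i)$. This is well founded, since $\mathrm{Wait}_0$ makes no calls and $\mathrm{Wait}_{i+1}$ calls only $\mathrm{Wait}_i$. Each procedure exists in a single copy and has constant size. Every other occurrence of a block has its own internal locations, return places and movers.

For a block $c$, let $N(c)$ consist of the transitions of $c$ and of the procedures that it calls, directly or indirectly, including all their movers.

**Definition 5.1 (Exact Block).** Let $c$ be a block with entry $\ell$, let $\ell'$ be an exit, and let $s,s'$ be stores. The block is *exact from $s$ with result $s'+\ell'$* if $N(c)$, started in $s+\ell$, satisfies the following.

- **E1**: There is no infinite firing sequence.
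- **E2**: No reachable marking has a clash.
- **E3**: Every reachable marking that is dead or marks an exit of $c$ equals $s'+\ell'$.

An exact block behaves like one deterministic instruction, however its transitions are interleaved. The commands skip and inc $p$ are always exact, and dec $p$ is exact when $p$ is marked.

Suppose that a block is assembled from smaller blocks, its *parts*, by identifying exits of parts with entries of other parts or with exits of the whole. Its *sequential execution* repeatedly replaces the current marking by the result of the part whose entry is marked.

**Lemma 5.2 (Composition).** *Suppose that the sequential execution of $c$ from $s$ reaches an exit after finitely many steps, and that each part is exact from the store in which it is entered. Then $c$ is exact from $s$, with the result of that execution.*

*Proof.* When a part $c'$ is entered, its entry is the only marked control place. Every transition outside $N(c')$ needs a token in an exit of $c'$ or in a control place that $N(c')$ does not use. For the return transition of another call site, this place is $r_\ell$. Hence only transitions of $N(c')$ are enabled until an exit of $c'$ is marked. By exactness this happens after finitely many steps, with no clash or dead marking on the way, and the marking is then the result of $c'$. The lemma follows by induction along the sequential execution. ∎

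A store is *$i$-ready* if, for every $j<i$, the counters of level $j$ hold $0$ and $a_j$ is empty.

**Lemma 5.3 (Persistent Zero Test).** *Let $0\le i\le n$ and let $s$ be an $i$-ready store.*

1. *Let $c$ be a sequence of inc and dec commands on data places of level $i$ that can be executed $\kappa_i$ times from $s$. Then $\mathrm{repeat}_i(c)$ is exact from $s$, and it changes the store as these $\kappa_i$ executions do.*
2. *Let $s(a_i)=0$, and let $x$ be a counter of level $i$ that holds some value. Then test $x$ is exact from $s$, leaves the store unchanged, and exits by zero iff $s(x)=0$. The same holds with $\bar x$ in place of $x$.*

*Proof.* We use induction on $i$. Claim (1) for level $0$ is immediate.

Claim (2) for level $i$ implies Claim (1) for level $i+1$ by Lemma 5.2. Indeed, each test in $\mathrm{repeat}_{i+1}(c)$ is entered in a store to which Claim (2) applies. Each of the two nested iterations therefore executes its body $\kappa_i$ times and restores its counter to $0$. So $c$ is executed $\kappa_i^2=\kappa_{i+1}$ times.

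It remains to derive Claim (2) from Claim (1) at the same level $i$. Consider a transfer started in an $i$-ready store $s$ with
$$s(a_i)=0\qquad\text{and}\qquad s(p_1)+s(p_2)=\kappa_i.$$
We show that it is exact, that its only effect is to move all tokens from $p_j$ to $q_j$ for $j=1,2$, and that it exits by *zero* iff $s(p_2)=0$. Applying this twice, with Lemma 5.2, gives Claim (2).

Between its start and its stop, a mover has exactly one token in its control places, so at most one of its transitions is enabled. Within the net of the transfer, the input places of a mover are shared only with its own stop command. Let $\delta$ be the current number of tokens in $p_1$, $p_2$, $\mathit{busy}_{\mu_1}$ and $\mathit{busy}_{\mu_2}$ together. The movers have then delivered $\kappa_i-\delta$ tokens to $a_i$. In total they fire at most $2\kappa_i$ times. We distinguish three phases.

*Before the call.* Apart from the movers, exactly one transition is enabled, namely the next start or the call. Its only input place is its location. So there is no clash and no dead marking.

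*Between the call and the return.* Let $M$ be a marking reached in this phase. From a firing sequence leading to $M$, erase all transitions outside $N(\mathrm{Wait}_i)$. The two movers affect $N(\mathrm{Wait}_i)$ only by adding tokens to $a_i$. Hence the remaining sequence is firable in $N(\mathrm{Wait}_i)$ from
$$s+\kappa_i\cdot a_i+\mathit{in}_i,$$
where all acknowledgements are supplied in advance. It leads to a marking $M^*$ that agrees with $M$ on the places used by $N(\mathrm{Wait}_i)$, except that
$$M^*(a_i)=M(a_i)+\delta.$$
By Claim (1), $\mathrm{Wait}_i$ is exact from $s+\kappa_i\cdot a_i$ with result $s+\mathit{out}_i$. In particular, this phase cannot last forever. There are two cases.

- Suppose that $\mathit{out}_i$ is empty. Then the return and the two stop commands of the transfer are disabled. Every transition of $N(\mathrm{Wait}_i)$ enabled in $M$ is enabled in $M^*$, so $M$ has no clash by **E2**. If $\delta>0$, one of the two movers can fire. If $\delta=0$, then $M$ and $M^*$ enable the same transitions of $N(\mathrm{Wait}_i)$, and there is at least one by **E3**. Thus $M$ is not dead.
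- Suppose that $\mathit{out}_i$ is marked. Then $M^*=s+\mathit{out}_i$ by **E3**, so $M(a_i)=\delta=0$. Both movers have finished, the lower levels are restored, and the return is the only enabled transition.

*After the return.* The places $p_1$ and $p_2$ are empty and neither mover is busy, so the movers are disabled. The token of $\mu_j$ is in $\mathit{fresh}_{\mu_j}$ if $s(p_j)=0$, and in $\mathit{used}_{\mu_j}$ otherwise. At each of the two stop commands exactly one transition is enabled. The block therefore ends with the stated store and exit, and with no other control token. ∎

Consider a deterministic counter machine $C$ with increments, decrements and zero tests, started with all counters equal to $0$. Call it *$n$-bounded* if it never decrements a zero counter, keeps all counters at most $\kappa_n$, and halts, either accepting or rejecting, with all counters equal to $0$.

Deciding whether an $n$-bounded machine accepts, with $n$ given in unary, is EXPSPACE-hard. This follows from the standard simulation of a Turing machine using space $\sigma$ by a counter machine with values at most $2^{O(\sigma)}$ [FMR68]; see also [Esp98].

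**Lemma 5.4 (Simulation).** *From $n$ and an $n$-bounded machine $C$ one can construct in polynomial time a net $N_C$ with a place $\mathit{acc}$ such that $N_C$ has no infinite firing sequence and no reachable clash. If $C$ accepts, then the marking with just one token, in $\mathit{acc}$, is reachable, and it is the only reachable marking that is dead or marks $\mathit{acc}$. If $C$ rejects, then $\mathit{acc}$ is never marked.*

*Proof.* Consider the following block with exits $\mathit{acc}$ and $\mathit{rej}$.

1. For $i=0,\dots,n$ in turn, execute $\mathrm{repeat}_i(c_i)$, where $c_i$ performs inc $\bar x$ for each counter $x$ of level $i$.
2. Execute $C$. An increment of $x$ becomes "dec $\bar x$; inc $x$", a decrement becomes "dec $x$; inc $\bar x$", and a zero test becomes test $x$. Instructions are connected by skip commands. If $C$ rejects, exit by $\mathit{rej}$.
3. For $i=n,\dots,0$ in turn, execute $\mathrm{repeat}_i(c_i')$, where $c_i'$ performs dec $\bar x$ for each counter $x$ of level $i$. Then exit by $\mathit{acc}$.

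Let $N_C$ be the net of this block, started with a single token in its entry. It has $O(n+|C|)$ places and transitions.

Each $\mathrm{repeat}_i$ is entered in an $i$-ready store. After stage 1 all counters hold $0$, stage 2 follows the computation of $C$, and stage 3 empties all data places. By Lemmas 5.2 and 5.3 the block is exact from the empty store, which gives all the claims. ∎

Combining the simulation with Section 4 gives our main theorem.

**Theorem 5.5 (Complexity of Persistent Nets).** *Deciding whether a Petri net is persistent and deciding whether it is weakly persistent are EXPSPACE-complete. Reachability, coverability, boundedness, deadlock-freedom, inclusion and equivalence are EXPSPACE-complete both for persistent and for weakly persistent nets. Hardness holds already for nets with unit weights, no self-loops and one initial token.*

*Proof.* Membership is Theorem 4.5, together with Lemma 2.5. For hardness we use Lemma 5.4 and the closure of EXPSPACE under complement. Take the transitions $t_1,t_2,t_3$ of Example 2.4 with $p=\mathit{acc}$ and with new places $q,q',r$. Let $N_C'$ be $N_C$ extended by $t_1$ and $t_2$, and let $N_C''$ be $N_C$ extended by all three. All these nets have the stated form. The nets $N_C$ and $N_C'$ have no reachable clash, so they are persistent.

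- *Reachability and coverability.* The marking $\mathit{acc}$ is reachable in $N_C$ iff it is coverable iff $C$ accepts.
- *Boundedness and deadlock-freedom.* If $C$ accepts, then $N_C'$ is unbounded and deadlock-free. Otherwise it has no infinite firing sequence, so it is bounded and reaches a dead marking.
- *Inclusion and equivalence.* Add the new places to $N_C$ as isolated places. Then $R(N_C')\subseteq R(N_C)$ iff $R(N_C')=R(N_C)$ iff $C$ rejects.
- *Persistence and weak persistence.* If $C$ rejects, the new transitions are never enabled and $N_C''$ is persistent. If $C$ accepts, let $u$ be a run to the marking $\mathit{acc}$. Both $ut_3$ and $ut_1t_2t_3$ are runs of $N_C''$, but $ut_3$ leads to a dead marking. So $N_C''$ is not even weakly persistent. ∎

**Remark 5.6.** The construction refutes the conjecture of [HJR91]. Since $N_C$ has no infinite firing sequence, its Karp–Miller tree is simply the tree of its runs. Every branch contains a marking with $2^{2^n}$ tokens in one place, and writing that number in binary takes more than $2^n$ bits. A different representation of the tree cannot help either. The tree determines boundedness, and by Theorem 5.5 and the space hierarchy theorem, boundedness of persistent nets is not in PSPACE.

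## 6. Conclusion

We determined the complexity of recognising persistent and weakly persistent Petri nets and of their standard analysis problems. The upper bounds come from applying the commutation condition up to the depth where it first fails, which gives a normal form with doubly exponential pieces. The lower bounds come from a zero test in which concurrency takes the place of guessing.

Lemmas 4.1 and 4.3 show more precisely that persistence, and reachability in weakly persistent nets, can be decided in space $2^{O(d\log d)}$ times a polynomial in the input size. We leave open whether the factor $\log d$ can be removed.
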